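\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BSL}{\operatorname{BSL}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}

\title[Witt-valued classes of symmetric powers]{Tensor products and Witt-valued characteristic classes of symmetric powers}
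\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levine's formulas for the Euler and Pontryagin classes, in Witt cohomology, of the symmetric powers of a rank two bundle. The Euler class of a tensor product of two or three rank two bundles is determined by its symmetries, and the formulas follow from this by Ananyevskiy's splitting principle and the Clebsch-Gordan sequence. The argument works in every characteristic different from two. We also derive Levine's splitting principle for the normalizer of a maximal torus in $\GL_n$ or $\SL_n$ from a count of fixed points.
\end{abstract}
\maketitle

\section*{Introduction}

The cohomology of the sheaf $\sW$ of Witt rings carries Euler and Pontryagin classes, which supply the quadratic information in many refined enumerative problems. By the work of Ananyevskiy \cite{Anan}, rank two bundles play the part in this theory that line bundles play for Chern classes. To calculate, one therefore needs the classes of the symmetric powers of a rank two bundle $E$. These were found by Levine \cite[Theorem 8.1]{Lev}:
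\[
e(\Sym^{2r+1}E)=(2r+1)!!\cdot e(E)^{r+1},\qquad
p(\Sym^mE)=\prod_{i=0}^{[m/2]}\bigl(1+(m-2i)^2e(E)^2\bigr).
\]
Our purpose is to give a simple proof of this theorem, the main result of \cite{Lev}.

Levine passes to the normalizer $N$ of the torus in $\SL_2$. He determines the Witt cohomology of $BN$, and then computes the Euler classes of a family of rank two bundles $\tilde O(m)$ on $BN$, using Galois descent, $\mathbb A^1$-degrees and the trace forms of real cyclotomic fields. D'Angelo \cite{DA} replaces this last computation by a recursion coming from triple tensor products, for which he develops a theory of twisted Borel classes. His argument also takes place on $BN$; it is the closest precedent for ours. The classes of triple tensor products were computed for derived Witt groups by Ananyevskiy \cite[Lemma 8.2]{AnanOp}. D\'eglise-Fasel \cite{DF} computed them for Witt cohomology in characteristic $\ne2,3$, building on computations of Levine. Another route to the coefficient $(2r+1)!!$, which also reaches small characteristics, is the integrality theorem of Bachmann-Wickelgren \cite{BW}. This uses hermitian $K$-theory over $\Z$ to reduce to a topological Euler number.

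The proof given here uses no classifying spaces other than $\BSL_2$, its square and its cube. The only fact it needs about the ring $W(k)$ is that it has no odd torsion. In section~\ref{sec:background} we state the results of Ananyevskiy on which it rests; these are also the background assumed in \cite{Lev}. In section~\ref{sec:tensor} we show that tensoring with $E$ replaces each ``Pontryagin root'' $y$ by the two roots $y\pm e(E)$. The point is that the Euler class of a triple tensor product is a symmetric quartic polynomial which is even in one variable. It is then even in all three, so it has only two coefficients, and these can be read off at once. In section~\ref{sec:sym} we apply this to the sequence
\[
0\to\Sym^{n-1}E\to E\otimes\Sym^nE\to\Sym^{n+1}E\to0
\]
and obtain Levine's formulas, see Theorem~\ref{thm:main}. As the sequence is exact over $\Z$, we do not need the hypothesis of \cite{Lev} that the characteristic be prime to $m$. The bundles $\tilde O(m)$ do not occur, and we do not recompute their classes.

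Levine also proves a splitting principle for the normalizer of a maximal torus in $\GL_n$ or $\SL_n$. We treat this in section~\ref{sec:tori}, which is independent of the others. The transfer argument there is Levine's, and what we shorten is the computation of the Euler characteristic of the fiber.

\section{Background on Witt cohomology}\label{sec:background}

In this section and the next, $k$ is a perfect field of characteristic $\neq2$. We write $\Sm/k$ for the category of smooth separated $k$-schemes of finite type. For $X\in\Sm/k$, the even degree part of $H^*(X,\sW)$ is a commutative $W(k)$-algebra.

An {\em oriented bundle} is a vector bundle $V$ with a trivialization of $\det V$. If $(v_i)$ and $(v'_j)$ are oriented local bases of $V$ and $V'$, we orient $V\oplus V'$ by listing the $v_i$ before the $v'_j$. An extension of $V'$ by $V$ is oriented in the same way. We orient $V\otimes V'$ by the basis $(v_i\otimes v'_j)$, with $i$ varying fastest. The tensor product of oriented bundles is then associative, and distributes over direct sums in the second variable. If $E$ has the oriented local basis $a,b$, we orient $\Sym^mE$ by $a^m,a^{m-1}b,\ldots,b^m$. These conventions agree with those of \cite{Lev}.

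An oriented bundle $V$ of rank $n$ on $X$ has an Euler class $e(V)\in H^n(X,\sW)$, and any bundle $V$ has Pontryagin classes $p_i(V)\in H^{4i}(X,\sW)$. All are natural in $X$. We set $p_0=1$ and $p=\sum_ip_i$. Witt cohomology is $\SL$-oriented and $\eta$-invertible, so the following results of Ananyevskiy apply to it.

\begin{enumerate}
\item[(A)] The Euler class is multiplicative in exact sequences with compatible orientations. It changes sign when the orientation is multiplied by $-1$, and it vanishes if the bundle has a nowhere vanishing section \cite[\S3]{Anan}.
\item[(B)] The class $p$ is multiplicative in exact sequences, and $p_i(V)=0$ if $2i$ exceeds the rank of $V$. For $F$ oriented of rank two, $p(F)=1+e(F)^2$. See \cite[Corollary 3, Lemma 15]{Anan} and \cite[Corollary 7.9]{AnanSL}.
\item[(C)] (Splitting principle.) For an oriented bundle $V$ on $X$, there is a morphism $f:Y\to X$ in $\Sm/k$ such that $f^*$ is injective on Witt cohomology and $f^*V$ is a sum of oriented rank two bundles, together with one copy of $\sO_Y$ if the rank is odd \cite[\S9, Theorem 6]{Anan}.
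\item[(D)] $H^*((\BSL_2)^s,\sW)$ is the polynomial ring over $W(k)$ on the Euler classes of the $s$ tautological bundles \cite[Theorems 6 and 10]{Anan}.
\end{enumerate}

Here $\BSL_2$ is the colimit of the varieties of oriented $2$-planes in $\mathbb A^d$, and in any given degree one may work at a finite stage. Any $s$ oriented rank two bundles on $X$ are pulled back from $(\BSL_2)^s$ once $X$ is replaced by an affine Jouanolou torsor, which does not change its cohomology. Identities among characteristic classes proved on $(\BSL_2)^s$ therefore hold for all such bundles.

For a line bundle $L$ we have the twisted sheaf $\sW(L)$, with canonical isomorphisms $\sW(L\otimes M^{\otimes2})\cong\sW(L)$. A nowhere vanishing section $\tau$ of $L$ gives a section $\langle\tau\rangle$ of $\sW(L)$. An arbitrary bundle $V$ of rank $n$ has an Euler class in $H^n(X,\sW(\det^{-1}V))$, and an orientation identifies this with the class above. See \cite{Fasel} for twisted cohomology, its products and its localization sequence.

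\section{Characteristic classes of tensor products}\label{sec:tensor}

Throughout this section $E$ and $F$ are oriented rank two bundles on $X$, and we write $x=e(E)$, $y=e(F)$. The following lemma and the method of its proof are taken from \cite[Proposition 9.1]{Lev}.

\begin{lemma}\label{lem:two} $e(E\otimes F)=x^2-y^2$.
\end{lemma}

\begin{proof} By (D), there are universal constants $\alpha,\beta,\gamma\in W(k)$ with
\[
e(E\otimes F)=\alpha x^2+\beta xy+\gamma y^2.
\]
For $F=\sO^2$ we have $y=0$ and $E\otimes F=E\oplus E$, so $\alpha=1$. The isomorphism $E\otimes F\cong F\otimes E$ transposes two of the four basis vectors and hence reverses the orientation, so $\gamma=-\alpha$. Finally, $E\otimes E$ has a nowhere vanishing section, given by $a\otimes b-b\otimes a$ in any oriented local basis $a,b$. Thus $\alpha+\beta+\gamma=0$, and $\beta=0$.
\end{proof}

\begin{definition} The {\em Pontryagin polynomial} of a bundle $V$ of rank $n$ is
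\[
P_V(t):=\sum_{0\le 2i\le n}(-1)^ip_i(V)\,t^{n-2i}.
\]
\end{definition}

This polynomial is monic, and it is even in $t$ if $n$ is even. By (B) it is multiplicative in exact sequences, with $P_{\sO}(t)=t$ and $P_F(t)=t^2-y^2$.

\begin{proposition}\label{prop:tensor} Let $V$ be an oriented bundle on $X$. Then\\[2pt]
1. $e(E\otimes V)=P_V(x)$,\\[2pt]
2. $P_{E\otimes V}(t)=P_V(t+x)\,P_V(t-x)$.
\end{proposition}

\begin{proof} Both sides of each identity take direct sums in $V$ to products. By (C), it suffices to treat $V=\sO$ and $V=F$. The case $V=\sO$ is clear, and (1) for $V=F$ is Lemma~\ref{lem:two}. This proves (1).

For (2) with $V=F$, we work on $(\BSL_2)^3$, with tautological bundles $U,E,F$ and Euler classes $u,x,y$. Applying (1) to $U$ and $E\otimes F$ gives
\[
h(u,x,y):=e(U\otimes E\otimes F)=P_{E\otimes F}(u).
\]
The coefficients of $P_{E\otimes F}$ lie in $W(k)[x,y]$, so $h$ is a homogeneous quartic in $W(k)[u,x,y]$ which is even in $u$. Exchanging two of the three tensor factors permutes the eight basis vectors by a product of two transpositions, and so preserves the orientation. Thus $h$ is symmetric, and hence even in each variable:
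\[
h=\lambda(u^4+x^4+y^4)+\mu(u^2x^2+u^2y^2+x^2y^2),\qquad \lambda,\mu\in W(k).
\]
Taking $F=\sO^2$ gives $h(u,x,0)=e(U\otimes E)^2=(u^2-x^2)^2$, so $\lambda=1$ and $\mu=-2$. Therefore
\[
P_{E\otimes F}(u)=\bigl((u+x)^2-y^2\bigr)\bigl((u-x)^2-y^2\bigr)=P_F(u+x)\,P_F(u-x).
\]
As $u$ is an indeterminate over $W(k)[x,y]$, this is (2).
\end{proof}

The polynomial $h$ is the top component of the ternary law for Witt cohomology in \cite{DF}, where the symmetry of ternary laws is also noted.

\section{Symmetric powers of a rank two bundle}\label{sec:sym}

For odd $m$, let $m!!=1\cdot3\cdots m$. If $E$ has rank two and $L=\det E$, the monomial basis identifies $\det\Sym^mE$ with $L^{\otimes m(m+1)/2}$. For $m=2r+1$, this differs from $L^{\otimes(r+1)}$ by the square of $L^{\otimes r(r+1)}$, so $e(\Sym^mE)$ and $e(E)^{r+1}$ lie in the same group. Similarly, $e(E)^2$ lies in $H^4(X,\sW)$.

\begin{theorem}\label{thm:main} Let $k$ be a field of characteristic $\ne2$, let $E$ be a rank two vector bundle on $X\in\Sm/k$, and let $m\ge1$. In $H^{m+1}(X,\sW(\det^{-1}\Sym^mE))$ we have
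\[
e(\Sym^mE)=\begin{cases} m!!\cdot e(E)^{r+1}&\text{ for }m=2r+1,\\ 0&\text{ for }m\text{ even},\end{cases}
\]
and in $H^*(X,\sW)$ we have
\[
p(\Sym^mE)=\prod_{i=0}^{[m/2]}\bigl(1+(m-2i)^2e(E)^2\bigr).
\]
\end{theorem}

\begin{proof} By spreading out, $E$ is pulled back from a smooth scheme over the prime field, so we may assume that $k$ is perfect. By Lemma~\ref{lem:det} below, we may pull back to the complement of the zero-section in $\det E$, where $E$ becomes oriented. We may then take $E$ to be the tautological bundle on $\BSL_2$, and compute in $W(k)[x]$ with $x=e(E)$.

Write $S_n=\Sym^nE$, and let $a,b$ be an oriented local basis of $E$. For $n\ge1$ we have the Clebsch-Gordan sequence
\begin{equation}\label{eqn:CG}
0\to S_{n-1}\xrightarrow{\ \iota\ }E\otimes S_n\to S_{n+1}\to0,\qquad \iota(f)=a\otimes bf-b\otimes af,
\end{equation}
whose second map is multiplication. To check exactness and compare orientations, put
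\[
w_0=a\otimes a^n,\quad w_{i+1}=b\otimes a^{n-i}b^i\ \ (0\le i\le n),\quad
v_i=\iota(a^{n-i}b^{i-1})\ \ (1\le i\le n).
\]
The $v_i$ are the images of the oriented basis of $S_{n-1}$, and the $w_j$ lift the oriented basis of $S_{n+1}$. The oriented basis of $E\otimes S_n$ is
\[
w_0,\ w_1,\ v_1+w_1,\ w_2,\ v_2+w_2,\ \ldots,\ v_n+w_n,\ w_{n+1}.
\]
So the $v_i$ and $w_j$ together form a basis, and \eqref{eqn:CG} is exact. Moving each $v_i$ past $w_0,\ldots,w_i$, we see that the orientations of $E\otimes S_n$ as a tensor product and as an extension differ by $\prod_{i=1}^n(-1)^{i+1}$. For $n=2r$ this sign is $(-1)^r$.

We first compute the Pontryagin classes. We claim that
\begin{equation}\label{eqn:roots}
P_{S_n}(t)=\prod_{i=0}^n\bigl(t+(n-2i)x\bigr).
\end{equation}
This holds for $n=0,1$. By \eqref{eqn:CG} and Proposition~\ref{prop:tensor}(2),
\[
P_{S_{n-1}}(t)\,P_{S_{n+1}}(t)=P_{S_n}(t+x)\,P_{S_n}(t-x).
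\]
The products in \eqref{eqn:roots} satisfy the same relation: on either side, the factor $t+jx$ occurs once for $j=\pm(n+1)$ and twice for $j=n-1,n-3,\ldots,1-n$. Since a monic polynomial can be cancelled, \eqref{eqn:roots} follows by induction. Pairing the factors $t\pm jx$ shows that the $p_s(S_m)$ are the elementary symmetric functions of the elements $(m-2i)^2x^2$, $0\le i<m/2$. This is the formula for $p(S_m)$.

We turn to the Euler class. For even $m$ the rank of $S_m$ is odd, so $e(S_m)=0$ by (C) and (A). For odd $m$, take $n=2r$ with $r\ge1$ in \eqref{eqn:CG}. By (A), Proposition~\ref{prop:tensor}(1) and \eqref{eqn:roots},
\begin{align*}
e(S_{2r-1})\,e(S_{2r+1})&=(-1)^rP_{S_{2r}}(x)=(-1)^r\,x^{2r+1}\prod_{j=-r}^r(1+2j)\\
&=(2r-1)!!\,x^r\cdot(2r+1)!!\,x^{r+1}.
\end{align*}
By Pfister's theorem, every torsion element of $W(k)$ is killed by a power of $2$ \cite[Chap.~VIII, Theorem 3.2]{Lam}. Hence $(2r-1)!!\,x^r$ is a non-zero divisor in $W(k)[x]$. Starting from $e(S_1)=x$, induction on $r$ now gives $e(S_{2r+1})=(2r+1)!!\,x^{r+1}$.
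\end{proof}

It remains to justify the reduction to oriented bundles. The residue computation below also occurs in the proof of \cite[Theorem 4.1]{Lev}.

\begin{lemma}\label{lem:det} Let $L$ and $M$ be line bundles on $X\in\Sm/k$, and let $\pi:L^\times\to X$ be the complement of the zero-section in $L$. Then $\pi^*$ is injective on $H^*(X,\sW(M))$.
\end{lemma}

\begin{proof} The zero-section has normal bundle $L$, so its localization sequence has boundary map
\[
\partial:H^i(L^\times,\sW(\pi^*(L\otimes M)))\to H^i(X,\sW(M)).
\]
These maps commute, up to sign, with multiplication by classes from $X$. Let $\tau$ be the tautological section of $\pi^*L$. The class $\partial\langle\tau\rangle\in H^0(X,\sW)$ is a section of a sheaf, so it can be computed where $L$ is trivial, with fiber coordinate $t$. There it is the second residue of $\langle t\rangle$ along $t=0$, which is $1$. Hence $\partial(\langle\tau\rangle\cdot\pi^*\alpha)=\pm\alpha$ for all $\alpha\in H^i(X,\sW(M))$.
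\end{proof}

\begin{ex} The first two steps of the induction read
\begin{align*}
x\cdot e(S_3)&=-x(x^2-4x^2)=3x^3,\\
e(S_3)\cdot e(S_5)&=x(x^2-4x^2)(x^2-16x^2)=45x^5.
\end{align*}
Thus $e(S_3)=3x^2$ and $e(S_5)=15x^3$. The coefficients $3$ and $15$ are the Witt-valued counts of lines on a cubic surface and on a quintic threefold, see \cite[Example 8.2]{Lev}.
\end{ex}

\section{The normalizer of a maximal torus}\label{sec:tori}

In this section $k$ has characteristic zero, $G$ is $\GL_n$ or $\SL_n$, and $N\subset G$ is the normalizer of the diagonal torus. For $H=G$ or $N$, let $B_mH$ be the quotient by $H$ of the scheme of $n\times(n+m)$ matrices of rank $n$, and let $BH$ be the colimit of the $B_mH$. Since $G$ is special, $B_mN\to B_mG$ is a Zariski locally trivial bundle. Its fiber $Z:=N\backslash G$ is defined over $\Q$, and is the same for both groups.

We use three standard facts. First, a smooth $\Q$-variety such as $Z$ is strongly dualizable in $\SH(\Q)$ \cite[Theorem 1.4]{Riou}, and its Euler characteristic $\chi(Z)\in\GW(\Q)$ has rank $\chi^{top}(Z(\C))$ and signature $\chi^{top}(Z(\R))$ \cite[Remark 2.3]{LevEnum}. Second, an element of $\GW(\Q)$ with rank and signature zero is nilpotent \cite[Chap.~VIII]{Lam}. Third, if $\Z/\ell$, with $\ell$ prime, acts smoothly on a manifold with finitely generated homology, then the manifold and the fixed set have the same Euler characteristic modulo $\ell$ (Floyd's theorem, see \cite[Chap.~III]{Bredon}).

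The following lemma is proved in \cite[\S2]{Lev}, and for all reductive groups in \cite{AnanTori}, by decomposing $Z(\R)$ and treating the pieces separately. Joshua-Pelaez \cite{JP} use fixed points of a split torus, assuming that the base-field contains $\sqrt{-1}$. We use a real rotation, which handles $Z(\C)$ and $Z(\R)$ together.

\begin{lemma}\label{lem:unit} $\chi(Z)$ is a unit in $\GW(\Q)$.
\end{lemma}

\begin{proof} A point of $Z(\C)$ is a set of $n$ lines spanning $\C^n$, and it is real if the set is stable under complex conjugation. Let $\ell>n$ be a prime. Let $g\in\SL_n(\R)$ be the block sum of the plane rotations through the angles $2\pi j/\ell$, $1\le j\le n/2$, with a further diagonal entry $1$ if $n$ is odd. Then $g^\ell=1$ and $g$ has distinct eigenvalues.

If $g$ preserves a set of $n$ lines, it preserves each of them, since $\ell>n$. So the only fixed point of $g$ on $Z(\C)$ is its set of eigenlines, and this point is real. Thus $\chi^{top}(Z(\C))$ and $\chi^{top}(Z(\R))$ are congruent to $1$ modulo every prime $\ell>n$, and both equal $1$. It follows that $\chi(Z)-1$ is nilpotent.
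\end{proof}

\begin{theorem}[\hbox{\cite[Theorem 2.5]{Lev}}] For $\sE\in\SH(k)$, the map $\sE^{**}(B_mG)\to\sE^{**}(B_mN)$ is split injective for each $m$, and $\sE^{**}(BG)\to\sE^{**}(BN)$ is injective.
\end{theorem}

\begin{proof} We give Levine's version of the argument of Becker-Gottlieb \cite{BG}. Let $f:Y\to B$ be a Zariski locally trivial bundle with fiber $Z$ over $B\in\Sm/k$. Put $D=f_\#1_Y\in\SH(B)$, with diagonal $\Delta:D\to D\wedge D$ and projection $\epsilon:D\to1_B$. Restriction to open subschemes commutes with internal Hom, and isomorphisms in $\SH(B)$ are detected on an open cover. As $D$ is locally pulled back from $Z$, the map $D^\vee\wedge D\to\mathcal Hom(D,D)$ is an isomorphism, that is, $D$ is strongly dualizable. Let $T$ be the composition
\[
1_B\xrightarrow{\rm coev}D\wedge D^\vee\cong D^\vee\wedge D\xrightarrow{\id\wedge\Delta}D^\vee\wedge D\wedge D\xrightarrow{{\rm ev}\wedge\id}D.
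\]
Since $(\id\wedge\epsilon)\circ\Delta=\id$, we have $\epsilon\circ T=\chi(D)$. This endomorphism of $1_B$ is locally the pull-back of $\chi(Z)$, so it is invertible by Lemma~\ref{lem:unit}. Thus $T\circ\chi(D)^{-1}$ is a section of $\epsilon$. It is compatible with base-change, because pull-back is symmetric monoidal.

Mapping into the suspensions of the pull-back of $\sE$ to $B$, we obtain a left inverse to $f^*:\sE^{**}(B)\to\sE^{**}(Y)$. For $B=B_mG$ these left inverses are compatible as $m$ varies. The maps on $\lim$ and $\lim^1$ are therefore injective, and the Milnor sequence gives the assertion for $BG$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anan} A. Ananyevskiy, {\em The special linear version of the projective bundle theorem}. Compos. Math. {\bf 151} (2015), 461--501.

\bibitem{AnanOp} A. Ananyevskiy, {\em Stable operations and cooperations in derived Witt theory with rational coefficients}. Ann. K-Theory {\bf 2} (2017), 517--560.

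\bibitem{AnanSL} A. Ananyevskiy, {\em SL-oriented cohomology theories}. In: Motivic homotopy theory and refined enumerative geometry, Contemp. Math. {\bf 745}, Amer. Math. Soc., 2020.

\bibitem{AnanTori} A. Ananyevskiy, {\em On the $\mathbb A^1$-Euler characteristic of the variety of maximal tori in a reductive group}. arXiv:2011.14613.

\bibitem{BW} T. Bachmann and K. Wickelgren, {\em $\mathbb A^1$-Euler classes: six functors formalisms, dualities, integrality and linear subspaces of complete intersections}. arXiv:2002.01848.

\bibitem{BG} J. C. Becker and D. H. Gottlieb, {\em The transfer map and fiber bundles}. Topology {\bf 14} (1975), 1--12.

\bibitem{Bredon} G. E. Bredon, {\em Introduction to compact transformation groups}. Academic Press, 1972.

\bibitem{DA} A. D'Angelo, {\em KW-Euler classes via twisted symplectic bundles}. arXiv:2411.06504.

\bibitem{DF} F. D\'eglise and J. Fasel, {\em The Borel character}. arXiv:1903.11679.

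\bibitem{Fasel} J. Fasel, {\em Lectures on Chow-Witt groups}. In: Motivic homotopy theory and refined enumerative geometry, Contemp. Math. {\bf 745}, Amer. Math. Soc., 2020.

\bibitem{JP} R. Joshua and P. Pelaez, {\em Additivity and double coset formulae for the motivic and \'etale Becker-Gottlieb transfer}. arXiv:2007.02249.

\bibitem{Lam} T. Y. Lam, {\em Introduction to quadratic forms over fields}. Grad. Stud. Math. {\bf 67}, Amer. Math. Soc., 2005.

\bibitem{Lev} M. Levine, {\em Motivic Euler characteristics and Witt-valued characteristic classes}. Nagoya Math. J. {\bf 236} (2019), 251--310. arXiv:1806.10108.

\bibitem{LevEnum} M. Levine, {\em Aspects of enumerative geometry with quadratic forms}. Doc. Math. {\bf 25} (2020), 2179--2239.

\bibitem{Riou} J. Riou, {\em Dualit\'e de Spanier-Whitehead en g\'eom\'etrie alg\'ebrique}. C. R. Math. Acad. Sci. Paris {\bf 340} (2005), 431--436.

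\end{thebibliography}

\end{document}
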